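\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}

\begin{document}

\begin{center}
{\bf \Large The Stable Equivalence Problem in Three Variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}\footnotetext{{\it 2020 Mathematics Subject
Classification:} Primary 14R10; Secondary 14R20, 14R25, 13B25.}}

\begin{quotation}\small\noindent
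{\sc Abstract.} Two polynomials over a field of characteristic 0 are stably
equivalent if an automorphism sends one to the other after new variables are
adjoined. In two variables this implies equivalence, by a theorem of
Makar-Limanov, van Rossum, Shpilrain and Yu. In three variables there are
counterexamples.

We prove that their theorem holds for every polynomial in three variables that is
not an invariant of a nontrivial action of the additive group. We also find all
polynomials stably equivalent to $xy+b(z)$. It follows that stable equivalence
implies equivalence for $xy+z^2$, which answers a question of these authors.
Over an algebraically closed field, the same holds for every weighted homogeneous
polynomial in three variables with an isolated critical point.
\end{quotation}

\sect{1. Introduction}

Throughout, $K$ is a field of characteristic 0 and $\bar K$ is its algebraic
closure. Polynomials $p,q\in K[x_1,\dots,x_n]$ are {\it equivalent} if some
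automorphism of this algebra sends $p$ to $q$. They are {\it stably equivalent}
if they are equivalent in $K[x_1,\dots,x_n,v_1,\dots,v_m]$ for some $m$. A
polynomial equivalent to $x_1$ is a {\it coordinate}. The corresponding notions
for hypersurfaces are obtained by allowing a constant factor in $q$.

\head{Stable equivalence problem.} For which $p$ is every polynomial stably
equivalent to $p$ already equivalent to $p$?
\medskip

Makar-Limanov, van Rossum, Shpilrain and Yu \cite[Theorem 1.1]{MRSY} proved that
for $n=2$ every $p$ has this property. Moser-Jauslin and Poloni \cite{MJP} found
counterexamples for $n=3$, among them $x^2y+z^2$, and Poloni \cite{Po} extended
them to all $n\ge3$. Coordinates over $\C$ have the property for $n=3$ \cite{SY};
a counterexample for $n=4$ is given in the recent preprint \cite{OAI}. In any
dimension, the property holds for test polynomials for injective mappings
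(Shpilrain and Yu \cite{SY}), and for hypersurfaces that are not covered by
polynomial curves (Dry{\l}o \cite{Dr}).

Call $p$ {\it rigid} if no nonzero locally nilpotent derivation of
$\bar K[x_1,\dots,x_n]$ annihilates it. For $n=2$, the non-rigid polynomials are
just the polynomials in a coordinate. The substance of the proof in \cite{MRSY}
is that a stable equivalence of any other polynomial restricts to $K[x,y]$. Our
main result establishes this in three variables.

\head{Theorem 1.1.} Let $p\in K[x,y,z]$ be rigid. Then every automorphism
$\varphi$ of $K[x,y,z,v_1,\dots,v_m]$ with $\varphi(p)\in K[x,y,z]$ maps
$K[x,y,z]$ onto itself. In particular, every $q\in K[x,y,z]$ stably equivalent to
$p$ is equivalent to $p$.
\medskip

For $K=\bar K$ the first assertion characterizes rigid polynomials: if a locally
nilpotent $D\neq0$ annihilates $p$, then $\exp(v_1D)$ fixes $p$ and moves
$K[x,y,z]$. The polynomials in the two general criteria above are rigid, so
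Theorem 1.1 contains the three-variable case of both. It also applies to
polynomials such as $x^2+y^3+z^5$, all of whose fibers are covered by polynomial
curves. The argument of \cite{MRSY} does not carry over. It treats arbitrary
substitutions of algebraically independent elements into $p$, and in three
variables rigidity does not control those (Kikteva \cite{Ki}).

We next turn to non-rigid polynomials. Problem 1 of \cite{MRSY} asks whether
stable equivalence implies equivalence for $xy+z^2$. We describe the stable
equivalence class of every polynomial $xy+b(z)$.

\head{Theorem 1.2.} Let $p=xy+b(z)$, where $b\in K[z]$ has degree $n\ge2$. For
$q\in K[x,y,z]$, the following conditions are equivalent:

\smallskip\noindent{\bf (i)} $q$ is stably equivalent to $p$;

\smallskip\noindent{\bf (ii)} $q$ is equivalent to $p$ in $K[x,y,z,v]$;

\smallskip\noindent{\bf (iii)} $q$ is equivalent to $h(xy,z)$, where $h$ is a
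coordinate of $K[u,z]$ with $h(0,z)=b(z)$.

\smallskip\noindent
The number of equivalence classes of such $q$ is at most the number of divisors
$d<n$ of $n$. If $b=z^n$, there is only one class.
\medskip

There can be more than one class: $xy+z^4+z$ and $z+(z^2+xy)^2$ are stably
equivalent but not equivalent. The two theorems together give the following.

\head{Corollary 1.3.} {\bf (a)} Problem 1 of \cite{MRSY} has a positive answer
over every field of characteristic 0.

\smallskip\noindent{\bf (b)} Let $K=\bar K$ and $p\in K[x,y,z]$. Suppose that,
for some positive weights, the leading form of $p$ has an isolated critical point
at the origin. Then either $p$ is rigid or it is equivalent to some $xy+b(z)$, so
Theorem 1.1 or 1.2 describes its stable equivalence class. If $p$ is itself
weighted homogeneous, then every polynomial stably equivalent to $p$ is
equivalent to $p$.
\medskip

Since the two-variable theorem fails for some polynomials in three variables, the
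best unconditional analogue would be a positive answer to the next question.

\head{Problem 1.} Are stably equivalent polynomials in three variables always
equivalent in four variables?
\medskip

We do not settle this completely, but one more case is easy.

\head{Proposition 1.4.} Let $p=P(f,g)$, where $f,g\in K[x,y,z]$ are algebraically
independent and the two-variable polynomial $P$ is not a polynomial in a
coordinate. Then every $q\in K[x,y,z]$ stably equivalent to $p$ is equivalent to
$p$ in $K[x,y,z,v]$.
\medskip

By Miyanishi's theorem \cite{Mi2}, the kernel of a nonzero locally nilpotent
derivation of $\bar K[x,y,z]$ is a polynomial algebra in two variables. Thus, for
$K=\bar K$, Problem 1 remains open only for polynomials in a coordinate of such a
kernel.

\sect{2. The rigid case}

Theorem 1.1 will follow from a statement in which no automorphisms appear.

\head{Proposition 2.1.} Let $p\in\C[x,y,z]$, and let
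$\Phi:\Aff^3\times\Aff^1\to\Aff^3$ be a morphism with $\Phi(a,0)=a$ and
$p(\Phi(a,s))=p(a)$ for all $a,s$. If $\Phi$ depends on $s$, then $p$ is not
rigid.
\medskip

Under these hypotheses the general fibers of $p$ are fibered by affine lines, but
such fibrations need not descend to the generic fiber (see Dubouloz and Kishimoto
\cite{DK}). We show that the generic fiber either has a locally nilpotent
derivation or is a deformation of a Du Val singularity, and then study the
monodromy. Related results are Blanc's theorem \cite{Bl} that the generic fibers
of the Du Val polynomials of types $D$, $E$ are not rational, and
Colliot-Th\'el\`ene's work \cite{CT} on surfaces split by a cyclic extension.

We need some standard facts (see \cite{Bri}, \cite{Du}). Suppose that the leading
form $P_0$ of $P\in\C[x_1,x_2,x_3]$, for some positive weights, has a Du Val
singularity, and that $S=\{P=0\}$ is smooth. Then $S$ is diffeomorphic to the
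Milnor fiber of $P_0$. It is simply connected, $L=H_2(S,\ZZ)$ is the negative
definite root lattice of the same type, and the natural map
$H_2(S,\ZZ)\to H^2(S,\ZZ)$ is the inclusion of $L$ in its dual $L^*$. The index
$[L^*:L]$ is $n,4,3,2,1$ for $A_{n-1},D_n,E_6,E_7,E_8$, respectively.

If $S=\{x_1x_2=\beta(x_3)\}$ with $\deg\beta=n$, then $\Pic S=L^*$ is generated
by the classes $\ell_1,\dots,\ell_n$ of the components of $\{x_1=0\}$, with the
single relation $\sum\ell_i=0$. The components of $\{x_2=0\}$ have classes
$-\ell_i$. The roots of $L$ are the $\ell_i-\ell_j$. Every isometry of $L$ has
the form $\pm\sigma$ for a permutation $\sigma$ of the $\ell_i$, and the sign is
unique if $n\ge3$.

\head{Lemma 2.2.} Let $S$ be a smooth, geometrically integral affine surface over
a field $F$ of characteristic 0. Suppose that $F[S]$ is factorial and that the
logarithmic Kodaira dimension $\bar\kappa(S)$ is $-\infty$. If $F[S]$ has no
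nonzero locally nilpotent derivation, then $S\cong\{P=0\}\subset\Aff^3_F$, where
the leading form $P_0$ of $P$, for some positive weights, has a Du Val
singularity.

If its type is $A_{n-1}$, one can take $P=N(x_1,x_2)+\beta(x_3)$, where $N$ is a
nondegenerate quadratic form and $\deg\beta=n$. The form $N$ is anisotropic, and
for $n=2$ so is the whole quadratic part of $P$.

\head{Proof.} The surface $S$ contains no open cylinder $C\times\Aff^1$ with $C$
affine. Indeed, the complement would be the zero set of a function $e$, and the
derivation along $\Aff^1$, multiplied by a high power of $e$, would be a locally
nilpotent derivation of $F[S]$.

Choose a smooth completion of $S$ with simple normal crossing boundary, and run
the Galois-equivariant log minimal model program \cite{KM}. Since
$\bar\kappa(S)=-\infty$, abundance for surfaces shows that it ends with a Mori
fiber space $(V,\Delta)$, which is dlt over $\bar F$. The original boundary is
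geometrically connected and supports an ample divisor. Hence the same is true of
$\Delta$, every contracted curve is mapped into $\Delta$, and
$S'=V\setminus\Delta$ is an affine open subset of $S$. Also
$\bar\kappa(S')=-\infty$, because no multiple of $K_V+\Delta$ is effective.

If $V$ were fibered over a curve, then $\Delta$ would have degree 1 on the
generic fiber, and $S'$ would contain a cylinder. So $V$ has Picard number 1 over
$F$, and $-(K_V+\Delta)$ is ample.

By \cite{MS}, a smooth affine surface over $\bar F$ with $\bar\kappa=-\infty$
contains a cylinder. A nonconstant unit $e$ of $F[S']$ would be constant on the
lines of such a cylinder in $S'_{\bar F}$. The generic fiber of $S'$ over the
algebraic closure of $F(e)$ in $F(S)$ would then be a form of the affine line,
hence an affine line, and $S'$ would contain a cylinder over $F$. So all units of
$F[S']$ are constant. Factoriality now gives $S'=S$, and shows that the class
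group of $V$ is freely generated by the $F$-irreducible components of $\Delta$.
This group has rank 1. Thus $\Delta$ is irreducible over $F$, and
$$K_V+\Delta\sim-a\Delta\quad\mbox{for an integer }a\ge1.$$

By adjunction, each geometric component of $\Delta$ meets the others at most
once. So either $\Delta$ is geometrically irreducible, or it consists of two
conjugate curves crossing at a smooth point of $V$. In the second case
$a\Delta^2=-(K_V+\Delta)\cdot\Delta\le2$. Blow up the crossing and add the
exceptional curve to the boundary. The proper transform of $\Delta$ has square
$\Delta^2-4<0$, and the log canonical divisor is negative on it. Contracting it
brings us to the first case. We may therefore assume that $(V,\Delta)$ is plt.

Let $R=\bigoplus_{k\ge0}H^0(V,k\Delta)$, and let $\xi\in R_1$ be the constant
function 1. Then $R/\xi R$ is the graded algebra of $F[S]$ for the order of pole
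along $\Delta$, so it is a domain. As $R[\xi^{-1}]=F[S][\xi^{\pm1}]$, the ring
$R$ is factorial.

The pair $(\Spec R,\{\xi=0\})$ is plt. To see this, take $k$ with $k\Delta$ very
ample. Our pair is a finite cover, \'etale in codimension 1, of the cone over
$(V,\Delta)$ polarized by $k\Delta$. That cone is plt, since the divisor over its
vertex has log discrepancy $a/k>0$, and such covers preserve the property
\cite[5.20]{KM}. By adjunction \cite[5.50, 5.51]{KM}, the surface $\Spec R/\xi R$
is normal and klt. Its canonical divisor is Cartier, so its vertex is smooth or
Du Val. In particular, the embedding dimension there is at most 3. Lift
homogeneous generators of $R/\xi R$ to $F[S]$. In the smooth case we get
$S\cong\Aff^2$, which is excluded. In the other case we get the required equation
$P=0$.

In type $A$, the quadratic part $N$ of $P_0$ has rank $k=2$ or $3$. After a
linear change respecting weights, it is a nondegenerate form in $x_1,\dots,x_k$.
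Among the terms of $P-N$ involving these variables, take one of highest weight,
and of lowest degree for that weight. Write it as
$M\sum\lambda_i\,\partial N/\partial x_i$, where $M$ is a monomial and the $x_i$
with $\lambda_i\ne0$ have a common weight. All variables in $M$ have smaller
weight, so $x_i\mapsto x_i-\lambda_iM$ is an automorphism. It removes our term,
and creates only terms of lower weight, or of the same weight and higher degree.
After finitely many steps (and a diagonalization if $k=3$),
$P=N(x_1,x_2)+\beta(x_3)$ with a binary form $N$. If one of the forms in the
statement were isotropic, we could make $N=x_1x_2$, and $S$ would contain a
cylinder. $\Box$
\medskip

Now let $p$ and $\Phi$ be as in Proposition 2.1, and {\it suppose that $p$ is
rigid}. An algebraically closed subalgebra of transcendence degree 1 in a
polynomial algebra over a field is generated by one element \cite{Za}. Let $t$
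generate the algebraic closure of $\C[p]$ in $\C[x,y,z]$. Then $t$ is rigid and
is preserved by $\Phi$. Its generic fiber $S$ over $F=\C(t)$ is smooth,
geometrically integral and factorial. The curves $s\mapsto\Phi(a,s)$ show that
$S_{\bar F}$ is dominated by a cylinder over a curve, so $\bar\kappa(S)=-\infty$.
A nonzero locally nilpotent derivation of $F[S]$ would, after clearing
denominators, contradict the rigidity of $t$. So Lemma 2.2 applies to $S$.

Choose $U=\C\setminus\{c_1,\dots,c_k\}$ over which $t$ is a locally trivial
fibration, and a general point $c\in U$. Put $S_c=\{t=c\}$ and $L=H_2(S_c,\ZZ)$.
This is an irreducible root lattice. The monodromy group $G$ is a finite group of
isometries of $L$. It is generated by the operators $T_1,\dots,T_k$ given by a
standard system of loops around the $c_i$.

\head{Lemma 2.3.} {\bf (a)} $G$ fixes no nonzero vector of $L$.

\smallskip\noindent{\bf (b)} If $T\in G$ has order $j$, and $\alpha\in L$
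satisfies $(1+T+\dots+T^{j-1})\alpha=0$, then $\alpha\in(1-T)L^*$.

\smallskip\noindent{\bf (c)} If $T\in G$ fixes no nonzero vector, then
$\det(1-T)$ divides $[L^*:L]$.

\head{Proof.} We decompose the diagonal, following Bloch and Srinivas \cite{BS}.
Let $\Omega=F(S)$. Then $\Phi$ defines a nonconstant, hence finite, morphism
$\Aff^1_\Omega\to S_\Omega$ that sends 0 to the $\Omega$-point given by the
generic point of $S$. Since $CH_0(\Aff^1_\Omega)=0$, this point has class 0 in
$CH_0(S_\Omega)$. Hence the diagonal of $S\times S$ is rationally equivalent to a
cycle $\Gamma$ supported on $C\times S$, for some curve $C\subset S$.

Shrink $U$ so that this equivalence specializes to all fibers over $U$, and all
the families involved are topologically locally trivial. This does not change
$G$. The slant product with $[\Gamma_c]\in H_4^{BM}(C_c\times S_c)$ factors the
inclusion $L\subset L^*$ as
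$$L=H^2_{\rm cpt}(S_c)\longrightarrow\Pi=H_2^{BM}(C_c)\longrightarrow
H_2^{BM}(S_c)=L^*.$$
Both maps commute with $\pi_1(U)$. The group $\Pi$ has the components of $C_c$ as
a basis, and $\pi_1(U)$ permutes this basis.

An invariant element of $\Pi$ comes from a divisor on $S$. That divisor is
principal, so its image in $L^*$ is 0. This proves (a).

For (b), lift $T$ to $g\in\pi_1(U)$. The sum of coordinates over a $g$-orbit of
the basis is a $g$-invariant linear form on $\Pi$, so it vanishes on the image of
$\alpha$. This image therefore lies in $(1-g)\Pi$, and (b) follows.

In case (c), part (b) gives $L\subset(1-T)L^*$, and $(1-T)L^*$ has index
$\det(1-T)$ in $L^*$. $\Box$
\medskip

The next lemma is well known (cf. Broughton \cite{Bro}).

\head{Lemma 2.4.} There is a decomposition $L=L_1\oplus\dots\oplus L_k$ of
abelian groups with $(T_i-1)L\subset L_i$. The operator $T_\infty=T_1\cdots T_k$
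fixes no nonzero vector.

\head{Proof.} Let $M_i\subset\C^3$ be the preimage of a small disc around $c_i$
together with the path joining it to $c$. Then $\C^3$ retracts by deformation
onto $\bigcup M_i$, so
$$L\cong H_3(\C^3,S_c)=\bigoplus H_3(M_i,S_c).$$
The $i$th summand $L_i$ is the kernel of $L\to H_2(M_i)$, which contains
$(T_i-1)L$. If $T_\infty\alpha=\alpha$, then
$\sum_i(T_i-1)T_{i+1}\cdots T_k\alpha=0$. Each summand must vanish, so $G$ fixes
$\alpha$, and $\alpha=0$ by Lemma 2.3(a). $\Box$

\head{Proof of Proposition 2.1.} We derive a contradiction for each type of $L$.

\head{Case 1.} $L$ has type $D$ or $E$. Put $l=3$ for $E_6$ and $l=2$ otherwise,
so that $[L^*:L]$ is a power of $l$. Let $T\in G$ fix no nonzero vector; such a
$T$ exists by Lemma 2.4. For a prime $l'\ne l$, the $l'$th cyclotomic polynomial
takes the value $l'$ at 1. By Lemma 2.3(c), $T$ has no eigenvalue of order $l'$,
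so $T^{l'}$ also fixes no nonzero vector. We may thus assume that the order of
$T$ is a power of $l$. Then $\det(1-T)=l^j$, where $j$ is the number of
irreducible factors of the characteristic polynomial, counted with multiplicity.

If all these factors are equal, some power $T'$ of $T$ has all its eigenvalues of
order $l$. Then $\det(1-T')=l^{{\rm rank}(L)/(l-1)}\ge16$, contrary to Lemma
2.3(c). Hence $j=2$, the type is $D_n$, and the characteristic polynomial is
$(\lambda^a+1)(\lambda^b+1)$, where $a<b$ are powers of 2. Since $a+b=n\ge4$, we
have $b\ge4$ and $n\ge5$.

In the usual coordinates of $D_n$, the isometry $T$ is therefore a signed
permutation with two negative cycles, of lengths $a$ and $b$. So $T^b$ fixes $a$
coordinates and changes the signs of the other $b$. Since
$L^*=\ZZ^n+\ZZ(\frac12,\dots,\frac12)$, these $b$ coordinates have the same
parity in every vector of $(1-T^b)L^*$. A root supported on two of them
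contradicts Lemma 2.3(b).

\head{Case 2.} $L$ has type $A_{n-1}$. Ternary quadratic forms over $\C(t)$ are
isotropic by Tsen's theorem, so $n\ge3$. Since $N$ is anisotropic, some loop
interchanges its two linear factors. Hence at least one $T_i$ has the form
$-\sigma$.

If exactly one does, then $T_\infty=-\sigma$ for a permutation $\sigma$. By Lemma
2.4, $\sigma$ has no eigenvalue $-1$, so it has odd order, and $-1\in G$. Lemma
2.3(c) gives $2^{n-1}\mid n$, which is false.

Suppose that two of them do, say $T_1$ and $T_2$. Both act as $-1$ on
$L^*/L\cong\ZZ/n$. The annihilator $L_i^\perp\subset L^*$ is fixed pointwise by
$T_i$, so $2L_i^\perp\subset L$ for $i=1,2$. But $L_1^\perp+L_2^\perp=L^*$ by
Lemma 2.4. Thus $2L^*\subset L$, again contrary to $n\ge3$. $\Box$

\head{Proof of Theorem 1.1.} Put $A=K[x,y,z]$, $A'=\varphi^{-1}(A)$ and
$v_i'=\varphi^{-1}(v_i)$. Then $p\in A'$ and
$A[v_1,\dots,v_m]=A'[v_1',\dots,v_m']$. If $A\subset A'$, then $A'$ is algebraic
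over $A$, so $A=A'$ and we are done.

Otherwise, one of the $A'$-derivations $D=\partial/\partial v_i'$ does not
annihilate $A$. Choose $\mu\in K^m$ such that $(Dx,Dy,Dz)$ remains nonzero at
$v=\mu$. Let $\Phi(a,s)$ be the projection to $\Aff^3$ of the image of $(a,\mu)$
under the flow of $D$ at time $s$. All our data are defined over a finitely
generated field $K_0$, which we embed in $\C$. By Proposition 2.1, a nonzero
locally nilpotent derivation over $\C$ annihilates $p$. It specializes to one
over $\bar K_0$, contradicting rigidity. $\Box$

\sect{3. The polynomials $xy+b(z)$}

Let $p=xy+b(z)$ with $n=\deg b\ge2$, and let $q$ be stably equivalent to $p$. To
prove that (i) implies (iii) in Theorem 1.2, we may assume that $K$ is a finitely
generated subfield of $\C$. We regard $A=K[x,y,z]$ as a $K[t]$-algebra by $t=q$,
and put $F=K(t)$ and $A_F=A\otimes_{K[t]}F$. The main step is

\head{Proposition 3.1.} There are $X,Y,Z\in A$ such that $A=K[t,X,Y,Z]$ and
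$XY=\phi(Z)$, where $\phi$ is a monic polynomial of degree $n$ over $K[t]$.
Moreover, $F[Z]/(\phi)\cong F[z]/(b(z)-t)$ over $F$.
\medskip

We first identify the individual fibers of $q$, and then the whole family. Write
$\cP_c=\{p=c\}$ and $\cQ_c=\{q=c\}$ for the complex fibers. When $c$ is
transcendental over $K$, these are the generic fibers with scalars extended from
$F$ to $\C$.

Let $\Psi$ be an automorphism of $\Aff^3\times\Aff^m$ with $q\circ\Psi=p$, and
let $f(a)$ be the projection of $\Psi(a,0)$ to $\Aff^3$. Then $q\circ f=p$.
Corresponding fibers of $p$ and $q$, over any field, have isomorphic cylinders.
Hence the fibers of $q$ are normal and geometrically integral, their units are
constant, and $f$ induces isomorphisms of the Picard groups of fibers.

\head{Lemma 3.2.} For each $c\in\C$, the singularities of $\cQ_c$ are Du Val, and
$f$ lifts to a map $\tilde f:\tilde\cP_c\to\tilde\cQ_c$ of minimal resolutions.
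This map is an isomorphism on integral homology and preserves the intersection
form. In particular, $H_1(\tilde\cQ_c)=0$ and $H_2(\tilde\cQ_c)\cong A_{n-1}$.

\head{Proof.} The map $\Psi$ sends ${\rm Crit}(p)\times\C^m$ onto
${\rm Crit}(q)\times\C^m$, and ${\rm Crit}(p)$ is finite. It follows that
$f^{-1}({\rm Crit}(q))={\rm Crit}(p)$, that $f$ is bijective between these sets,
and that $f$ is biholomorphic near each critical point. So $\tilde f$ exists. On
the smooth loci of the fibers, $f$ is a homotopy equivalence. By excision and the
five lemma, $\tilde f$ is an isomorphism on homology.

Let $B$ be the normalization of the $t$-line in the splitting field of $b(z)-t$,
with roots $\theta_1,\dots,\theta_n$. Over $B$, the family $\cP_c$ has a
simultaneous minimal resolution \cite{Bri}. The groups $H_2$ of its fibers form a
constant local system $A_{n-1}$. Over $o\in B$, the exceptional curves span the
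same subgroup as the roots $\ell_i-\ell_j$ with $\theta_i(o)=\theta_j(o)$. As $o$
varies, these roots span $A_{n-1}$, because the monodromy group of $b$ is
transitive and is generated by the inertia groups at finite points.

Since $f$ is biholomorphic near the critical points, it transports this
simultaneous resolution to an analytic one for the family $\cQ_c$. Compact cycles
can be moved to nearby fibers of a submersion, so the form
$\tilde f_*\alpha\cdot\tilde f_*\alpha'-\alpha\cdot\alpha'$ on $A_{n-1}$ does not
depend on $o$. It vanishes when $\alpha'$ is an exceptional curve, because
$\tilde f$ is an isomorphism over a neighborhood of the image of that curve.
Hence it is zero. $\Box$

\head{Lemma 3.3.} Let $D$ be a nonzero locally nilpotent derivation of
$\C[\cQ_c]$. Then $\Ker D=\C[u]$ and $\C[\cQ_c]=\C[u,w,\beta(w)/u]$ for some
$u,w$ and some polynomial $\beta$ of degree $n$.

\head{Proof.} The kernel defines a map from $S=\tilde\cQ_c$ to a smooth affine
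curve, with general fiber $\Aff^1$. Since $H_1(S)=0$, this is a surjection
$u:S\to\Aff^1$. The multiplicities in each fiber have greatest common divisor 1,
since otherwise a root of some $u-u_0$ would define a nontrivial cyclic
unramified cover.

Extend $u$ to a $\mathbf P^1$-fibration on a smooth completion $V$ of $S$. We may
assume that $\Delta=V\setminus S$ consists of a section $\Sigma$, a smooth fiber
at infinity, and some components of other fibers. Recall that a fiber can be
contracted onto any of its components of multiplicity 1. So $V$ arises from a
ruled surface by successive blow-ups at points $P_i$ not on $\Sigma$. Let $e_i$
and $E_i$ be the total and proper transforms of the $i$th exceptional curve. For
a fiber component $C\ne E_i$, the number $C\cdot e_i$ is 1 if $C$ passes through
$P_i$ and 0 otherwise, while $E_i\cdot e_i=-1$.

The lattice $H_2(S)$ is nondegenerate, so it maps isomorphically onto the
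orthogonal complement $\Delta^\perp\subset\bigoplus\ZZ e_i$ of the components of
$\Delta$. The canonical class of $S$ is trivial, so $\Delta^\perp$ is orthogonal
to $K_V$. Its roots therefore have the form $e_i-e_j$. By Lemma 3.2,
$$\Delta^\perp=\langle e_i-e_j:\ i,j\in I\rangle,\qquad |I|=n.$$
Thus, for each component $C$ of $\Delta$, the number $C\cdot e_i$ is the same for
all $i\in I$. It follows that $E_i\not\subset\Delta$ for $i\in I$. As
$e_i\notin\Delta^\perp$, some fiber component $C\subset\Delta$ passes through all
the $P_i$, $i\in I$. We may assume it lies in the fiber $u=0$.

The rank $n-1$ of $\Delta^\perp$ is the sum, over the fibers of $u$ on $S$, of
the number of components minus 1. Hence the $E_i$, $i\in I$, are all the
components of the zero fiber on $S$. The other fibers on $S$ are irreducible, and
so reduced.

No second component of $\Delta$ passes through a point $P_i$, $i\in I$. It would
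have to pass through all of them, but one blow-up separates it from $C$. So these
points lie only on $C$ and on curves $E_j$, $j\in I$. Therefore the multiplicity
of $C$ divides those of all $E_i$, $i\in I$, and must be 1.

Contract the zero fiber onto $C$, and every other finite fiber onto its component
meeting $S$. Removing $\Sigma$ and the fiber at infinity leaves a plane with
coordinates $u,w$. The $P_i$, $i\in I$, become $n$ points of the line $u=0$,
possibly infinitely near along this line. Let $\beta(w)=0$ be the divisor they
form. The prime divisors of $S$ are the $E_i$, $i\in I$, and the curves of the
plane other than $u=0$. These are also the prime divisors of the minimal
resolution of $uy=\beta(w)$. So the two surfaces have the same regular functions.
$\Box$

\head{Lemma 3.4.} We have $A_F=F[X,Y,Z]$ with $XY=\phi(Z)$ for some $\phi$ of
degree $n$ over $F$. For any such presentation,
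$F[Z]/(\phi)\cong F[z]/(b(z)-t)$.

\head{Proof.} Embed $F$ in $\C$ by a transcendental value $t=c$. Suppose first
that the generic fiber of $q$ has an equation $N(x_1,x_2)+\beta(x_3)=0$, with $N$
a nondegenerate quadratic form and $\deg\beta=n$. By Lemma 3.2, $f^*$ sends the
classes $\ell_i$ on $\cQ_c$ to the classes $\ell_i$ on $\cP_c$, up to a
permutation and a common sign. Also, $f^*$ commutes with ${\rm Aut}(\C/F)$. So
this group permutes the $\ell_i$ on $\cQ_c$ as it permutes the roots of $b(z)-t$.
This proves the second assertion. For $n\ge3$, it also shows that the linear
factors of $N$ are not interchanged, so $N$ is isotropic.

For $n=2$, note that $f$ is nonconstant on one of the affine lines $x=\lambda$ or
$y=\lambda$, $\lambda\in F^*$, in the generic fiber of $p$. The top coefficients
of the resulting polynomial curve form an isotropic vector for the quadratic part
of the equation.

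The generic fiber of $q$ is smooth and factorial. Over $\C$ it is dominated by an
affine space, since $\cP_c$ contains a plane, so $\bar\kappa=-\infty$. Lemmas 2.2
and 3.2 and the isotropy just proved now show that $A_F$ has a nonzero locally
nilpotent derivation $D$.

Apply Lemma 3.3 to $D$. The kernel of $D$ on $A_F$ is a form of $\C[u]$, so it
equals $F[X]$ for some $X$. The unique reducible fiber of $X$ is defined over
$F$, so we may take $u=X$. Over $\C$, we have $\Ker D^2=\C[u]\oplus\C[u]w$. Let
$Z\in A_F$ generate the free $F[X]$-module $\Ker D^2/\Ker D$. Then
$Z=\lambda w+\psi(u)$ with $\lambda\in\C^*$, so we may take $w=Z$. The monic
polynomial proportional to $\beta$ is the minimal polynomial of $Z$ modulo $X$,
and hence has coefficients in $F$. $\Box$
\medskip

Let $\{g,h\}$ denote the Jacobian determinant of $q,g,h$. On the smooth locus of
any fiber of $q$, this bracket is a nowhere vanishing bivector. Since units are
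constant, this determines it up to a scalar. So for a triple as in Lemma 3.4,
$$\{X,Z\}=JX,\qquad\{Y,Z\}=-JY,\qquad J\in F^*.$$
Consider triples with $X,Y,Z\in A$ such that neither $X$ nor $Y$ is divisible by
a nonconstant polynomial in $t$. Then $J\in K[t]$. Call such a triple
{\it reduced} if $\deg J$ is as small as possible.

In a reduced triple, $Z$ is nonconstant on every fiber. Otherwise
$Z=\lambda(t)+\mu(t)Z_1$ with $Z_1\in A$ and $\mu$ nonconstant, and $Z_1$ gives a
smaller $\deg J$. Consequently $\phi$ has coefficients in $K[t]$, and they have
no common zero.

Fix a reduced triple and a point $c\in\C$, and denote restriction to $\cQ_c$ by a
bar. Put $R=\C[[\pi]]$ and $k=\C((\pi))$, where $t-c$ is a power of $\pi$ chosen
so that $\phi$ and $b(z)-t$ split over $k$. Let $\hat A$ be the $\pi$-adic
completion of $A\otimes_{K[t]}R$. Then $\hat A/\pi\hat A=\C[\cQ_c]$, and
$\cA=\hat A[\pi^{-1}]$ is an affinoid algebra in which
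$A_k=A\otimes_{K[t]}k$ is dense.

\head{Lemma 3.5.} The map $\Pic A_k\to\Pic\cA$ is injective. The functions
$\bar X,\bar Y$ are nonconstant, and the leading coefficient of $\phi$ does not
vanish at $c$.

\head{Proof.} Pulling back by $f$, it suffices to prove injectivity with $p$ in
place of $q$. Let $\theta_i\in R$ be the roots of $b(z)-t$. Every class is
represented by an ideal $\prod(x,z-\theta_i)^{a_i}$ with $a_i\ge0$. Suppose this
ideal is generated by an element $e$ after completion. The image of $e$ in
$\C[x^{\pm1},z]((\pi))$ is a unit, so its lowest coefficient is $\lambda x^j$ for
some $\lambda\in\C^*$ and $j\in\ZZ$. The restriction of $e$ to $y=0$,
$z=\theta_i$ generates the ideal $(x^{a_i})$ of $\C[x]((\pi))$. Hence $a_i=j$ for
all $i$, and the original ideal is $(x^j)$.

Now let $\theta\in k$ be a root of $\phi$. The ideal $(X,Z-\theta)$ of $A_k$ is
not principal, so neither $X$ nor $Z-\theta$ is a unit in $\cA$. Thus $\bar X$ is
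nonconstant and $\theta\in R$. The same argument applies to $Y$. Since all roots
of $\phi$ lie in $R$ and $\phi\not\equiv0\pmod\pi$, its leading coefficient is a
unit of $R$. $\Box$
\medskip

As $c$ was arbitrary, we may assume that $\phi$ is monic. The next lemma plays
the role that the Abhyankar--Moh theorem plays in Sathaye's work on families of
planes \cite{Sa}. Its proof adapts the approximate roots of \cite{AM} to the
surface $XY=\phi(Z)$.

\head{Lemma 3.6.} Suppose that $\bar X$ and $\bar Z$ are algebraically dependent.
Then the algebraic closure of $\C[\bar X]$ in $\C[\cQ_c]$ is a polynomial ring
$\C[u]$ containing $\bar Y$ and $\bar Z$, and $\deg_u\bar Z$ is divisible by
$\deg_u\bar X$ or by $\deg_u\bar Y$.

\head{Proof.} The locally nilpotent derivation $\{X,\cdot\}$ is nonzero on
$\cQ_c$, because $\bar X$ is nonconstant. Lemma 3.3 gives
$$\C[\cQ_c]=\C[u,w,\beta(w)/u],\qquad \bar X,\bar Y,\bar Z\in\C[u].$$
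Here $\{u,w\}$ is a nonzero constant multiple of $u$. Put $r=\deg_u\bar X$, and
assume that $r\nmid\deg_u\bar Z$.

\head{Step 1. A monic lift of $\beta(w)/u$.} The Tate algebra
$\cT=\C[X]((\pi))\subset\cA$ is a principal ideal domain. Let $E$ be its fraction
field. The ring $\cB=\cT\otimes_{k[X]}A_k$ is smooth over $\cT$ and maps to
$\cA$. We view its elements as polynomials in $Z$ over $E$, with $Y=\phi(Z)/X$.
It has the $\cT$-basis $m_{i+nj}=Z^iY^j$, where $0\le i<n$ and $j\ge0$, and $m_l$
has degree $l$. Since $\cB[X^{-1}]$ is factorial, $\Pic A_k\to\Pic\cB$ is onto.
By Lemma 3.5, $\Pic\cB\to\Pic\cA$ is injective.

Lift $\beta(w)/u$ to $W_0\in\hat A$. The ring
$\hat A/(\pi,W_0)=\C[u,w]/(\beta(w))$ is free of rank $nr$ over $\C[\bar X]$, and
$\hat A/(W_0)$ is complete and has no $\pi$-torsion. Hence $\cA/(W_0)$ is free of
rank $nr$ over $\cT$, with a basis in the image of $A_k$. So $\cA/(W_0)=\cB/I$
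for an ideal $I$.

The composite $\cA\to\cB/I\to\cA/I\cA$ and the natural projection are continuous
and agree on $A_k$. They are therefore equal, and $I\cA=W_0\cA$. All associated
primes of $\cB/I$ come from nonzero primes of $E[Z]$, so they have height 1. As
$\cB$ is regular, $I$ is invertible. By the injectivity above, $I=(W)$ is
principal.

The polynomial $W$ has degree $nr$. Let $a\in\cT$ be its coefficient at
$m_{nr}=Y^r$. In the filtration of $\cB/(W)$ by degree, every quotient of degree
$\ge nr$ is $\cT/(a)$. Since $\cB/(W)$ is finite over $\cT$, the element $a$ is a
unit, and we take $a=1$. The image $W(Z)\in\cA$ is a unit times $W_0$. After
division by a power of $\pi$, it reduces to a nonzero constant times
$\beta(w)/u$.

\head{Step 2. Series expansions.} Complete the fraction field of $\hat A$ at
$\pi$, choose a coefficient field containing $\C(X)$, and expand at $u=\infty$ in
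powers of $\eta=X^{1/r}$. This gives embeddings
$$\cA\subset\C(w)((\eta^{-1}))((\pi)),\qquad
E\subset\C((\eta^{-r}))((\pi)).$$
For $\gamma=(i,j)$, write $\tau^\gamma=\pi^{-i}\eta^j$ and $d(\gamma)=j$. Order
$\mathbf Q^2$ lexicographically. Every nonempty set of exponents of a series has
a largest element. Let $\delta(g)$ be the largest exponent of a series $g$, and
put $d(g)=d(\delta(g))$. In an element of $\C[\cQ_c]$, the coefficient of any
negative power of $u$ is divisible by $\beta(w)$. Therefore:
\begin{equation}\label{pos}
\mbox{if $g\in\cA$ has leading coefficient in $\C^*$, then $d(g)\ge0$.}
\end{equation}

The leading coefficient of $W(Z)$ is proportional to $\beta(w)$. So the series
$Z=\sum c_\gamma\tau^\gamma$ has a coefficient outside $\C$. Let $\rho$ be the
largest exponent with $c_\rho\notin\C$, and put
$\zeta=\sum_{\gamma>\rho}c_\gamma\tau^\gamma$. For a nonzero polynomial $H$ over
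$E$ and $\sigma\in\mathbf Q^2$, define $|H|_\sigma\in\mathbf Q^2$ and
$0\ne H_\sigma\in\C[\xi]$ by
$$H(\zeta+\tau^\sigma\xi)=H_\sigma(\xi)\,\tau^{|H|_\sigma}+\mbox{lower terms}.$$
The leading term of $H(Z)$ is $H_\rho(c_\rho)\tau^{|H|_\rho}$. If $\sigma>\rho$
and $H_\sigma(0)\ne0$, this term is $H_\sigma(0)\tau^{|H|_\sigma}$. We take the
roots of $H$ in the algebraically closed field of complex Hahn series with
exponents in $\mathbf Q^2$. Then $\deg H_\sigma$ is the number of roots $\alpha$
in the ball $\delta(\alpha-\zeta)\le\sigma$.

A lift of $w$ to $A_k$ is a polynomial in $Z$ over $E$. So $w$ is a polynomial in
$c_\rho\in\C(w)$, which forces $c_\rho$ to be linear in $w$. It follows that
$\deg W_\rho=n$. In particular, $\delta(W'(Z))=\delta(W(Z))-\rho$. On the other
hand, $JXW'(Z)=\{X,W(Z)\}$, and $\{\bar X,\beta(w)/u\}$ is a nonzero constant
multiple of $\bar X'(u)\beta'(w)$. Hence
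\begin{equation}\label{rho}
d(W'(Z))=-1=d(W(Z)),\qquad\mbox{and so}\quad d(\rho)=0.
\end{equation}
A lift of $u$ has $d=1$. By (\ref{rho}) and the formula for leading terms, $r$
and the numbers $d(\gamma)$, for the exponents $\gamma$ of $\zeta$, have greatest
common divisor 1.

Put $d_1=r$. As long as $d_j>1$, let $\sigma_j$ be the largest exponent of
$\zeta$ for which $e_j=d(\sigma_j)$ is not divisible by $d_j$, and put
$$d_{j+1}=\gcd(d_j,e_j),\qquad n_j=d_j/d_{j+1}\ge2.$$
We obtain $\sigma_1>\dots>\sigma_h>\rho$ with $d_{h+1}=1$. By our assumption on
$\bar Z$, we have $e_1=\deg_u\bar Z$.

An $r$th root of unity $\epsilon$ acts on series by $\eta\mapsto\epsilon\eta$.
This fixes $E$ and preserves $\delta$. Let $\zeta_\epsilon$ be the image of
$\zeta$. Then $\delta(\zeta-\zeta_\epsilon)=\sigma_j$ exactly when
$\epsilon^{d_j}=1\ne\epsilon^{d_{j+1}}$. A polynomial over $E$ has equally many
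roots in balls of the same radius around the different $\zeta_\epsilon$. The $r$
balls of radius $\rho$ are disjoint, and each contains $n$ roots of $W$. These
are all the roots of $W$.

Define
$$M_j=-r^2+n\sum_{i<j}(d_i-d_{i+1})e_i,\qquad s_j=M_j/d_j+ne_j.$$
Since $W$ has leading coefficient $X^{-r}$ as a polynomial in $Z$, the position
of its roots gives
\begin{equation}\label{M}
d(|W|_{\sigma_j})=d_js_j,\qquad M_{h+1}=d(|W|_\rho)=-1.
\end{equation}
The second equality shows that $\gcd(n,r)=1$. Also $d_j^2\mid M_j$, so
$s_j\equiv ne_j\pmod{d_j}$. Hence {\it $s_j$ is a nonzero multiple of $d_{j+1}$.}
Finally, $(n_j-1)s_j=M_{j+1}/d_{j+1}-M_j/d_j$, and summation gives
\begin{equation}\label{sum}
\sum_{j=1}^h(n_j-1)s_j=r-1=\sum_{j=1}^h(n_j-1)d_{j+1}.
\end{equation}

\head{Step 3. The inequality $s_j\ge0$.} Fix $j$ and write $l=d_j$. There is
$H=Y^{r/l}+(\mbox{terms of lower degree})$ {\it in $\cB$} such that $G=W-H^l$ has
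degree less than $(1-1/l)nr$. Indeed, start with $H=Y^{r/l}$. If the bound fails,
the top term of $G$ has the form $aY^{r-r/l}m_i$ with $a\in\cT$ and $i<nr/l$.
Adding $am_i/l$ to $H$ then lowers $\deg G$.

Let $\sigma\ge\sigma_j$. Counting roots in the conjugate balls of radius $\sigma$
gives $\deg G_\sigma<(1-1/l)\deg W_\sigma$ if $G\ne0$. Thus, whenever $G=0$ or
$|G|_\sigma\le|W|_\sigma$, we have
\begin{equation}\label{app}
\deg(W_\sigma-H_\sigma^l)<(1-1/l)\deg W_\sigma.
\end{equation}
If $|G|_\sigma=|W|_\sigma$, the difference on the left is $G_\sigma\neq0$.

For $\sigma>\sigma_j$, the multiplicities of the roots of $W_\sigma$ are
divisible by $nl$, so $W_\sigma$ is an $l$th power. Two distinct $l$th powers
cannot satisfy (\ref{app}), as one sees by factoring their difference. So, if
$G\ne0$, the piecewise affine function $|G|_\sigma-|W|_\sigma$ has no zero in
$\mathbf Q^2$ with $\sigma>\sigma_j$. It is negative for large $\sigma$, and
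hence is at most 0 at $\sigma_j$. Thus (\ref{app}) holds for $\sigma=\sigma_j$.

Put $a=c_{\sigma_j}\in\C^*$ and $\nu=n/n_j$. Up to a constant factor,
$$W_{\sigma_j}=\big((\xi+a)^{n_j}-a^{n_j}\big)^{nd_{j+1}}.$$
By (\ref{app}), $H_{\sigma_j}$ is proportional to the polynomial part of
$((\xi+a)^{n_j}-a^{n_j})^{\nu}$, expanded at infinity. So $H_{\sigma_j}(0)$ is a
nonzero multiple of
$$\sum_{0\le i\le\nu}(-1)^i\binom{\nu}{i}=\pm\binom{\nu-1}{\lfloor\nu\rfloor}.$$
Since $\gcd(n,r)=1$, the number $\nu$ is not an integer, so this value is not 0.
Therefore $H(Z)\in\cA$ has a constant leading coefficient, and $d(H(Z))=s_j$ by
(\ref{M}). Now (\ref{pos}) gives $s_j\ge0$.
\medskip

Thus $s_j\ge d_{j+1}$ for every $j$, and (\ref{sum}) forces equality. Since
$\bar X\bar Y=\bar\phi(\bar Z)$, we get
$$\deg_u\bar Y=ne_1-r=s_1=d_2,$$
and this divides $e_1=\deg_u\bar Z$. $\Box$

\head{Proof of Proposition 3.1.} Take a reduced triple, and suppose that
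$\bar X,\bar Z$ are algebraically dependent on some $\cQ_c$. Then $c$ is
algebraic over $K$. By Lemma 3.6, after interchanging $X$ and $Y$ if necessary,
$$\deg_u(\bar Z-\lambda\bar X^j)<\deg_u\bar Z$$
for some $j\ge1$ and a unique $\lambda\in\C$. By uniqueness, $\lambda$ is fixed
by ${\rm Aut}(\C/K(c))$, so $\lambda=\lambda_1(c)$ with $\lambda_1\in K[t]$. Put
$Z_1=Z-\lambda_1X^j$ and $Y_1=\phi(Z_1)/X\in A$, and remove from $Y_1$ any factor
in $K[t]$. The triple $X,Y_1,Z_1$ has the same $J$, so it is reduced. Its
restriction to $\cQ_c$ lies in the same ring $\C[u]$, and
$0<\deg_u\bar Z_1<\deg_u\bar Z$. This step could be repeated indefinitely, which
is absurd.

So $\bar X,\bar Z$ are algebraically independent on every fiber. Let
$A_1=K[t,X,Y,Z]$, and let $\mu\in K[t]$ be irreducible. Then $A_1/\mu A_1$ is a
two-dimensional domain whose image in $A/\mu A$ is also two-dimensional. Hence
$A_1\cap\mu A=\mu A_1$. Since $A_1\otimes_{K[t]}F=A_F$, this gives $A_1=A$. The
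last assertion is part of Lemma 3.4. $\Box$

\head{Proof of Theorem 1.2.} Assume (i). The threefold $XY=\phi(t,Z)$ of
Proposition 3.1 is smooth, so the plane curve $\phi=0$ is smooth. This curve is
finite over the $t$-line, and its function field is $F[z]/(b(z)-t)$. Hence
$K[t,Z]/(\phi)\cong K[z]$, with $t\mapsto b(z)$. By the Abhyankar--Moh theorem
\cite{AM}, the equation of an embedded line is a coordinate. So
$K[t,Z]=K[\phi,z']$ for some $z'$ mapping to $z$. Write $t=h(\phi,z')$. Then $h$
is a coordinate, $h(0,z)=b(z)$, $A=K[X,Y,z']$ and $q=h(XY,z')$. This is (iii).

From now on $K$ is again arbitrary. For $g\in K[z]$ with $K[b,g]=K[z]$, let $I_g$
be the kernel of the map $K[t,Z]\to K[z]$ given by $t\mapsto b$, $Z\mapsto g$.
Put
$$A(g)=K[t,Z,x,x^{-1}I_g].$$
If $K[u,z]=K[h,h']$ and $h(0,z)=b$, then $K[x,y,z]$ with $t=h(xy,z)$ is the
$K[t]$-algebra $A(g)$ for $g=h'(0,z)$. In particular, $p$ corresponds to $A(z)$.

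To deduce (ii) from (iii), we use an argument of Asanuma \cite{As}. Putting
$Z'=xv$, we get
$$A(g)[v]=K[t,Z,Z',x,x^{-1}I],$$
where $I$ is the kernel of the map $K[t,Z,Z']\to K[z]$ given by $t\mapsto b$ and
$(Z,Z')\mapsto(g,0)$. Elementary automorphisms over $K[t]$ change the pair
$(g,0)$ to $(g,z)$ and then to $(0,z)$. So $A(g)[v]\cong A(z)[v]$ over $K[t]$,
which is (ii). Clearly (ii) implies (i).

It remains to count the classes. The $K[t]$-algebra $A(g)$ does not change if $g$
is replaced by $\lambda g+\psi(b)$ with $\lambda\in K^*$. By \cite{AM}, if two
nonconstant polynomials generate $K[z]$, then one degree divides the other. So we
may assume that $d=\deg g$ is a divisor of $n$ with $d<n$. Repeated use of the
same theorem gives $b=\psi(g)+b_1$ with $\deg b_1<d$. After an affine change of
$g$, we may assume that $g$ is monic and that $\psi$ has no term of degree
$n/d-1$. If $\lambda$ is the leading coefficient of $b$, then
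$$\deg(b-\lambda g^{n/d})<n-d.$$
At most one monic $g$ of degree $d$ satisfies this, which gives the bound. For
$b=z^n$ that polynomial is $z^d$, and $K[z^n,z^d]=K[z]$ only if $d=1$. $\Box$

\head{Remark.} For $b=z^4+z$, the coordinate $h=z+(z^2+u)^2$ gives
$q=z+(z^2+xy)^2$. Both $p$ and $q$ have the three critical points $(0,0,a)$ with
$4a^3=-1$, and the critical values $3a/4$ are distinct. At these points the
Hessian determinant of $q$ is $-a$ times that of $p$, which is nonzero. An
automorphism has constant Jacobian, so it would make this ratio independent of
$a$. Hence $p$ and $q$ are not equivalent, and the stable equivalence class of
$p$ consists of exactly two equivalence classes.

\sect{4. Weighted homogeneous and other polynomials}

\head{Proof of Corollary 1.3.} Part (a) is the case $b=z^2$ of Theorem 1.2.

For (b), suppose that a nonzero locally nilpotent derivation annihilates $p$. Its
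top homogeneous component is locally nilpotent and annihilates the leading form
$p_0$. After division by a power of $p_0$, it is nonzero on the normal surface
$\{p_0=0\}$, which therefore contains a cylinder. A normal affine surface
containing a cylinder has only cyclic quotient singularities \cite{Mi1}. Being a
hypersurface singularity, the origin thus has type $A_{n-1}$ for some $n\ge2$.

The substitutions at the end of the proof of Lemma 2.2 bring $p$ to the form
$xy+b(z)$. If $p$ is weighted homogeneous, they preserve this property, and we
arrive at $xy+z^n$. Now apply Theorems 1.1 and 1.2. $\Box$

\head{Proof of Proposition 1.4.} Let $\varphi(p)=q$. As in the proof of Theorem
1.1, write $B=A[v_1,\dots,v_m]=A'[v'_1,\dots,v'_m]$, where
$A'=\varphi^{-1}(A)$ contains $p$.

We claim that $f,g\in A'$. Suppose that one of them depends on $v_i'$. Choose a
generating pair of $K[f,g]$ with the least sum of degrees in $v_i'$. By
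\cite[Proposition 2.3]{MRSY}, if both members of this pair depended on $v_i'$,
then so would every nonconstant polynomial in them, including $p$. So exactly one
member depends on $v_i'$, and $p$ is a polynomial in the other. This contradicts
the hypothesis on $P$ and proves the claim.

If $A=A'$, we are done. Otherwise, let $C$ be the algebraic closure in $B$ of the
algebra generated by $A$ and $A'$. By the claim, $C$ has transcendence degree 1
over each of them. Let $E$ be the fraction field of $A$. By \cite{Za},
$C=E[\theta]\cap B$ for some $\theta\in B$. We may assume that $\theta$, as a
polynomial in the $v_i$, has zero constant term and coprime coefficients. Then
$\theta$ remains transcendental modulo every prime element of $A$, so
$C=A[\theta]$ (cf. \cite{AEH}). In the same way, $C=A'[\theta']$.

Extend $\varphi|_{A'}$ by $\theta'\mapsto\theta$. This gives an automorphism of
$C=K[x,y,z,\theta]$ that sends $p$ to $q$. $\Box$

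\end{document}
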